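\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\act}{\mathfrak{a}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\pa}{\partial}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\mm}{\mathrm{m}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\length}{\operatorname{length}}

\title{Uniqueness of holomorphic disks for Legendrian surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53D42, 53D40}

\begin{document}

\begin{abstract}
We construct a Weinstein handle on a link of Legendrian spheres, and an almost complex structure on the resulting cobordism, for which the basic disks of the Legendrian surgery formula are unique. Fix a bound on the action of individual Reeb chords. Every composable word or cyclic word $w$ of such chords, of any length, corresponds to a Reeb chord or orbit $\overline w$ after surgery. There is exactly one holomorphic disk from $\overline w$ to $w$, and it is transversely cut out. In a contactization this accounts for all Reeb chords and orbits of one fixed handle. Earlier results count the disks algebraically, and only for finitely many words at a time.
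\end{abstract}

\maketitle

\section{Introduction}
Let $(Y,\alpha)$ be a contact manifold of dimension $2n-1\ge 3$ and let $\Lambda\subset Y$ be a link of parameterized Legendrian spheres. Attaching Weinstein handles along $\Lambda$ gives a cobordism $W$ from $Y$ to a contact manifold $Y_\Lambda$. It contains Lagrangian core disks $L$, asymptotic to $\Lambda$, and co-core disks $C$, asymptotic to a Legendrian link $\Gamma\subset Y_\Lambda$. The surgery formulas of \cite{BEE,EL} express invariants of the new manifold through the Chekanov--Eliashberg algebra of $\Lambda$.

These formulas rest on two results of Ekholm \cite[Theorems 1.2 and 1.3]{E}, surveyed in \cite{E2}. Below any given action level, and for a sufficiently thin handle, the Reeb chords of $\Gamma$ and the new Reeb orbits correspond to composable words and cyclic words of chords of $\Lambda$. Moreover, the signed count of disks from such a chord or orbit to its word is $\pm1$. Thus each handle covers only finitely many words, and the count is algebraic. Uniqueness is proved in \cite{E} for one-letter words, in a cobordism that depends on the letter. In this paper we remove the bound on the length of words and prove uniqueness for all of them at once.

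Assume that $Y$ is closed, or that it is the contactization $P\times\R$ of a Liouville manifold. Fix $\act>0$, where $\act=\infty$ is allowed in the second case. Let $\mathcal C$ be the set of Reeb chords of $\Lambda$ of action less than $\act$. We make the generic assumption that no chord has action $\act$, and that the chords in $\mathcal C$ are transverse, pairwise disjoint, embedded arcs which meet $\Lambda$ only at their endpoints. Then $\mathcal C$ is finite. A \emph{word} is a nonempty composable word or cyclic word in $\mathcal C$. Its length is $|w|$, and its action $\act(w)$ is the sum of the actions of its letters. No bound is placed on either.

In Sections \ref{S:local} and \ref{S:cob} we construct the handle, and in Section \ref{S:Reeb} we determine its Reeb dynamics.

\begin{thm}\label{t:Reeb}
There are a Weinstein handle attachment along $\Lambda$, with contact form $\alpha_\Lambda$, and a neighborhood $\U_\Lambda\subset Y_\Lambda$ of the handles with the following properties.
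\begin{enumerate}
\item Each ordinary word $w$ determines a transverse Reeb chord $\overline w$ of $\Gamma$, and each cyclic word $w$ a hyperbolic Reeb orbit $\overline w$. They run along the letters of $w$ in order.
\item The map $w\mapsto\overline w$ is a bijection onto the set of those chords of $\Gamma$, and orbits meeting $\U_\Lambda$, whose arcs outside $\U_\Lambda$ each have action less than $\act$.
\end{enumerate}
Given $\eta>0$, one can arrange that $0<\act(\overline w)-\act(w)<\eta|w|$ for all $w$, and that outside the $\eta$-neighborhood of $\Lambda$ and the chords in $\mathcal C$ the form $\alpha_\Lambda$ is $\alpha$ times a constant in $(1,1+\eta)$.
\end{thm}

The moduli spaces are those of \cite{E}. For ordinary words $v,w$, a disk in $\M(\overline w,v)$ has a positive boundary puncture at $\overline w$. The two adjacent boundary arcs lie on $C$ and end in corners at $C\cap L$. The rest of the boundary lies on $L$ and has negative punctures at the letters of $v$. For cyclic words the whole boundary lies on $L$, and the positive puncture is interior, with an asymptotic marker at an arbitrary fixed point of the orbit. We construct disks in Section \ref{S:acs} and prove our main result in Section \ref{S:count}.

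\begin{thm}\label{t:disks}
The cobordism of Theorem \ref{t:Reeb} carries a tame almost complex structure, cylindrical in both ends, such that the following holds for all words $v$ and $w$ that are both ordinary or both cyclic.
\begin{enumerate}
\item The space $\M(\overline w,w)$ consists of exactly one disk, and this disk is transversely cut out.
\item If $v\neq w$ and $\act(\overline v)\ge\act(\overline w)$, then $\M(\overline w,v)$ is empty.
\end{enumerate}
\end{thm}

\begin{cor}\label{c:PxR}
If $Y=P\times\R$ and $\act=\infty$, then the $\overline w$ are all the Reeb chords of $\Gamma$ and all the Reeb orbits of $Y_\Lambda$. Hence Theorem \ref{t:disks} holds for one handle with no action cut-off of any kind.
\end{cor}

In this case the matrix of the surgery map is therefore triangular with diagonal entries $\pm1$, without passing to a limit of shrinking handles. For closed $Y$ we do not remove the bound on individual letters, and we do not know whether one handle can serve for infinitely many chords. Theorem \ref{t:disks} concerns a particular handle and almost complex structure. We do not discuss anchoring.

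For links in $\R^3$, Avdek \cite{A} proved the correspondence between Reeb orbits and cyclic words for a fixed handle, with hyperbolicity of each orbit once the handle is thin enough. Orbit growth after surgery in dimension three is studied in \cite{FHV}, and B\"acke \cite{B} describes the surgery disks for Weinstein surfaces.

Our handle is modeled on the cotangent bundle of a nonpositively curved manifold $Q$, obtained from $L$ by gluing together neighborhoods of the two endpoints of each chord. Words become homotopy classes in $Q$, and the disk of a word is the half-cylinder over its geodesic. The use of linear holomorphic coordinates along a chord comes from \cite{E}. Uniqueness follows from an inequality between action and boundary length. In a cotangent bundle this inequality is due to Cieliebak and Latschev \cite{CL}; see \cite{AS} for its Hamiltonian counterpart. The main work is to prove it for disks that leave the model region. Such disks cannot be excluded by smallness of area, since the area grows with $|w|$. We show instead that each departure costs more area than it saves in length.

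\section{Local models}\label{S:local}
In this section we set up the models from which the handle is built. We write $c^-$, $c^+$ and $T=T_c$ for the start point, end point and action of $c\in\mathcal C$. After multiplying $\alpha$ by a large constant, we may assume that $T_c\ge100$, that no chord has action in $[\act,\act+3]$, and that the Reeb flow of $\Lambda$ for times in $[-11,11]$ is an embedding which meets the chords only in their end segments.

The construction uses parameters
\[
R,\quad\theta,\quad R_1,\quad\delta,\quad\mu,\quad\epsilon,
\]
chosen in this order, with $R,R_1$ large and the others small. Constants implied by $\lesssim$ and $O(\cdot)$ never depend on $\epsilon$, on words, or on disks. In an estimate that displays a parameter, they are independent of that parameter and of all later ones.

\subsection{Hyperbolic space with flat ends}
Fix a component of $\Lambda$. For each chord endpoint $e$ on it choose a horoball $\mathcal H_e\subset\mathbb H^n$. We take the closures disjoint and, if $n=2$, in the cyclic order of the endpoints. The metric on $\mathcal H_e$ is $du^2+e^{-2u}dx^2$, $u\ge0$. As in the usual closing of cusps, replace $e^{-u}$ by a positive convex nonincreasing function that agrees with it near $0$ and is constant for $u\ge1$. This gives a Hadamard manifold in which $H_e=\{u\ge1\}$ is a Euclidean half-space. Rescale $x$ to be a Euclidean coordinate there. Let $H$ be the disjoint union of these manifolds over all components of $\Lambda$.

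In the upper half-space model, a geodesic descending from height $1$ moves horizontally by at most $1$. So geodesics from $H_e$ to another horoball, or to a given point, leave $\mathcal H_e$ through a compact set. In particular, each component of $H$ contains a point $o$, outside the horoballs, that lies on no geodesic between two half-spaces. A \emph{junction} is a geodesic segment that joins a half-space to another half-space or to $o$.

\begin{lma}\label{l:outward}
There are $R_0,y_0>0$ with the following properties.
\begin{enumerate}
\item Suppose a unit speed junction enters $H_e$ at $x$ with $\dot x=p$. If $|x|\ge R_0$ then $x\cdot p>0$, and if $|x|\le R_0$ then $\dot u\ge y_0$.
\item Suppose $(x,p)$ solves $\dot x=a_1p$, $\dot p=a_2x$ with functions $a_1,a_2\ge0$. If it starts with the data of a junction entering a half-space and ends with the data of a junction leaving one, then $|x|<R_0$ throughout.
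\end{enumerate}
\end{lma}

\begin{proof}
The distance to the origin of $\pa H_e$ is convex along the junction. It is bounded on the compact set through which the junction passes, and equals $|x|$ at the entry point. So it is increasing there if $|x|$ is large. The bound on $\dot u$ follows by compactness, since a geodesic tangent to $\pa H_e$ stays in it.

In (2), $x\cdot p$ is nondecreasing and $\frac{d}{dt}|x|^2=2a_1x\cdot p$. If $|x|\ge R_0$ initially, then $|x|\ge R_0$ and $x\cdot p>0$ at the end. This contradicts (1) for the reversed junction. By symmetry $|x|<R_0$ at both ends, and $|x|$ is maximal at an end.
\end{proof}

\subsection{Coordinates in the plane of a chord}\label{s:plane}
Fix $0<m_0<\frac12$ with $2m_0<\pi y_0^2/2T_c$ for all $c$. Let $\psi_0\colon\R\to[0,1]$ vanish on $[-\frac14,T+\frac14]$ and equal $1$ outside $(-\frac12,T+\frac12)$. For $\zeta=s+it$ with $s>-7$ put
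\begin{equation}\label{e:tau}
\tau=r+iy=\tau_0e^{\pi\zeta/T},\qquad h=h_c(\zeta)=\frac{\pi}{2T}|\tau|^2+(s+7)\psi_0'(t)^2.
\end{equation}
Here $\tau_0>0$ is so small that the first term of $h_c$ is less than $m_0/2$ for $s\le6$. We regard $r,y$ as functions of $(h,t)$ on the region $-1\le t\le T+1$, $|y|\le2$.

We alter these functions for large $|r|$ to make them independent of $T$. Near $t=0$ they are generated by $S=\frac12r^2\tan(\pi t/T)$, that is, $y=S_r$ and $h=S_t$. Choose $r_1$ with $r_1\tan(\pi/8T_c)>2$ for all $c$, and let $r_2=r_1+2$. Cut $S$ off on $r_1+1\le r\le r_2$ and add $a(r)t$. Here $a=0$ for $r\le r_1$ and $a',a''>0$ for $r>r_1$. We take $a$ independent of $c$, and so convex that $S_{rt}>0$ and $S_{rr}/t>0$ still hold. Near $t=T$ use the mirror image $(r,t)\mapsto(-r,T-t)$. Then
\begin{equation}\label{e:plane}
dh\wedge dt=dr\wedge dy+\psi_0'(t)^2\,ds\wedge dt,\qquad y\,\pa_hy>0\ \text{ if }y\ne0,
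\end{equation}
and for $r\ge r_2$ we have $h=a(r)$ and $y=a'(r)t$. Choose $M$ so that $h<M-1$ where $|r|\le r_2$ and $|y|\le2$. Then choose $r_3$ with $a(r_3-2)>M+1$.

\subsection{Geodesics and words}
On $H_e$ replace $u$ by $r=r_3+2-u$, so that $H_e=\{r\le r_3+1\}$. We call $\{r=0\}$ the \emph{face} $e$. Remove all the sets $\{r<0\}$ from $H$ and glue the face $c^-$ to the face $c^+$ by the identity in $x$. The result $Q$ is complete and nonpositively curved. For each $c$ it contains a flat \emph{slab} $\{|r|\le r_3+1\}$, where we use $-r$ on the side of $c^+$.

Let $d(x,\tilde x)$ be the distance in $H$ between points of two different faces of one component. We allow $o$ as a face with the single point $x=0$. Since junctions pass through a compact set, there is $d_0>0$ with
\begin{equation}\label{e:dist}
\bigl|\,d(x,\tilde x)-|x|-|\tilde x|\,\bigr|\le d_0.
\end{equation}

A word $w$ determines a homotopy class of loops, or of paths between base points, which cross the slabs of its letters from $c^-$ to $c^+$. By \eqref{e:dist} the class contains a shortest geodesic $g_w$, of length $\ell(w)\le d_0(|w|+1)$. It crosses exactly these slabs, since the faces are totally geodesic. All curvatures are negative along a segment of $g_w$. So $g_w$ is the only geodesic in its class, has no conjugate points, and is hyperbolic if it is closed \cite{BGS}. It meets the points $o$ only at its endpoints. By Lemma \ref{l:outward}, in each slab it satisfies
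\begin{equation}\label{e:core}
|x|<R_0,\qquad |\dot r|\ge y_0.
\end{equation}
Hence all $g_w$ lie in a compact set $\mathcal K\subset Q$, which we take to contain the points $o$ and the parts $|x|\le R_0$ of the slabs. Let $N_j$ be the $jR$-neighborhood of $\mathcal K$.

\subsection{The core disk}\label{s:core}
Let $\kappa$ be a smooth convex function which vanishes exactly on $(-\infty,0]$. Let $K\subset H$ be the set where
\[
\textstyle\sum_e\kappa(r_3+1-r)|_{H_e}+\kappa(\dist(o,\cdot)-4R_1)\le\kappa(1).
\]
Its components are smooth, compact and convex. Let $L_0$ be the closed $r_3$-neighborhood of $K$, a union of disks. On the \emph{collar} $L_0\setminus K$ we use normal coordinates $(r,x)\in[0,r_3)\times\pa L_0$. The level sets of $r$ are convex. Within distance $4R_1-r_3$ of $o$, the collar lies over the faces and these coordinates are the flat ones.

Let $\psi\colon Q\to[0,1]$ vanish on $N_3$, equal $1$ outside $N_4$, and satisfy $|d\psi|\le2/R$. Put $\chi=1-\psi^2$ and $b=8d_0$. Choose a function $F$ on $L_0$ with $|dF|\lesssim1/R$ and the following properties.
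\begin{itemize}
\item $F=0$ on $N_1$.
\item On the collar over the part $|x|\le2R_1$ of the face $c^{\pm}$ we have $\mp F\ge0$, and $\mp F=b$ outside $N_2$.
\item On the collar over the \emph{annuli} $2R_1\le|x|\le3R_1$ the function $F$ depends only on $|x|$. It vanishes on the rest of the collar.
\end{itemize}
For $F$ one can take a signed sum of products of cut-off functions of the distances to $\mathcal K$ and to the sets $\{r\le r_3,\ |x|\le2R_1\}\subset H_e$. By \eqref{e:dist} these sets are far apart outside $N_1$. For a path $q$ in $L_0$ define
\[
\LL(q)=\int_q\chi\,|\dot q|+\psi^2\,dF.
\]

\begin{lma}\label{l:length}
Suppose that $q$ is in the homotopy class of $w$, and is a concatenation of paths in $L_0$ which are joined across the faces of the letters of $w$ at points $x_i$ with $|x_i|\le2R_1$. Then $\LL(q)\ge\ell(w)$.
\end{lma}

\begin{proof}
Let $q_i$ be the piece from $x_i$ to $x_{i+1}$. The integrand is at least $dF+\frac12\chi|\dot q|$, and $F$ at the end of $q_i$ is at least $F$ at its start. If $q_i\subset N_3$ then $\LL(q_i)$ is its length. If $q_i$ leaves $N_3$ and meets $N_2$, then $\LL(q_i)\ge R/2\ge b$. If it misses $N_2$, then $F$ increases by $2b$ along it. In all cases
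\[
\LL(q_i)\ge\min\bigl(d(x_i,x_{i+1}),b\bigr).
\]
Replace every $x_i$ with $|x_i|\ge3d_0$ by $0$. By \eqref{e:dist}, none of the right hand sides increases, and afterwards all the distances are less than $b$. Their sum is the length of a broken geodesic in the class of $w$.
\end{proof}

\subsection{Cotangent bundles}\label{s:cot}
For a $2$-form $\Omega$ and an almost complex structure $J$ write $\Omega[X]=\Omega(X,JX)$. Inequalities between $2$-forms refer to these quadratic forms.

Identify $T^*Q$ with $TQ$. Write $\bp$ for a covector, and put $\rho=|\bp|$, $\lambda_Q=\bp\,dq$, $\omega_Q=d\lambda_Q$ and $\alpha_Q=\lambda_Q/\rho$. In terms of horizontal and vertical parts let $J_Q(X^h,X^v)=(X^v,-X^h)$. Over a slab we write $\bp=-y\,dr+p\,dx$. Then $\tau=r+iy$ and $Z=x-ip$ are holomorphic coordinates.

For a unit speed geodesic $g$, the \emph{radial curve} $\rho+il\mapsto(g(l),\rho\dot g(l))$ is holomorphic. Let $X^\perp$ be the component of $X$ orthogonal to the radial curves. Then
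\begin{equation}\label{e:cot}
\omega_Q[X]=|X|^2,\qquad d\alpha_Q[X]=|X^\perp|^2/\rho,\qquad |\Omega[X]|\le2|\Omega||X^\perp||X|,
\end{equation}
where $\Omega$ is any $2$-form that involves only the differentials $dq$.

We glue tame almost complex structures $J_0,J_1$ along the Cayley path
\[
J_t=J_0(1+tA)(1-tA)^{-1},\qquad A=(J_1+J_0)^{-1}(J_1-J_0);
\]
see \cite[Appendix A]{MNW}. If $\Omega\ge0$ for both $J_0$ and $J_1$, then $\Omega((1-tA)X,J_0(1+tA)X)$ is concave in $t$, so $\Omega\ge0$ for $J_t$. Subspaces that are complex for both structures also stay complex.

\section{Construction of a cobordism}\label{S:cob}
In this section we first modify the contact form slightly around the chords. We then attach $T^*L_0$ and choose the positive boundary.

\subsection{Neighborhoods of the chords}
By transversality there are coordinates near each $c$ in which $\alpha=dt'+p'\cdot dx'$ and
\[
\Lambda=\{t'=0,\ p'=0\}\cup\{t'=T+\tfrac\theta2|x'|^2,\ p'=-\theta x'\}.
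\]
Any $\theta>0$ is obtained by rescaling $x'$ and $p'$ inversely. Put $z=x'-ip'$, $\hat t=t'+\frac12x'\cdot p'$ and $\theta'=\arctan\theta$. Then $\alpha=d\hat t+\frac14d^c|z|^2$, where $d^c\phi=-d\phi\circ i$. The two sheets of $\Lambda$ are $\{\hat t=0,\ z\in\R^{n-1}\}$ and $\{\hat t=T,\ z\in e^{i\theta'}\R^{n-1}\}$. For $j\le10$ define disjoint \emph{boxes}
\[
B_c(j)=\{|z|\le j\delta,\ -1-j\le\hat t\le T+1+j\},\qquad B(j)=\textstyle\bigcup_cB_c(j).
\]
We use the same symbols for their products with $\R$.

Fix a compatible cylindrical structure $J$ on $\R\times Y$, of bounded geometry, which on $B(10)$ is induced by the standard structure in $z$. There the functions $z$ and
\[
\zeta=s-\tfrac14|z|^2+i\hat t
\]
are holomorphic. We use the metric $|X|^2=(ds\wedge\alpha+d\alpha)[X]$, and take $\delta$ so small that $|s-\re\zeta|\le\frac1{10}$.

Let $f\colon Y\to[0,1]$ vanish on $B(1)$ and equal $1$ outside $B(2)$. Let $k(s)=e^{-1/(s+4)}$ for $s>-4$ and $k(s)=0$ otherwise. The form $df\wedge\alpha$ vanishes on the plane spanned by $\pa_s$ and the Reeb field. Also $|df|^2\lesssim f$, and $k^2\lesssim k'$ for $s\le5$. So for $s\le5$
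\begin{equation}\label{e:margin}
d(kf\alpha)[X]\ge\tfrac12k'f|X|^2-O(1)\,d\alpha[X].
\end{equation}
Put $\lambda^0=(1+\mu kf)\alpha$ and $\alpha'=(1+\mu k(5)f)\alpha$. For small $\mu$ we have $d\lambda^0[X]\ge\frac12d\alpha[X]+\frac\mu2k'f|X|^2$, and the chords of $\alpha'$ of action at most $\act+3$ are those in $\mathcal C$.

\subsection{Attaching the handle}
Choose a diffeomorphism $\phi\colon\Lambda\to\pa L_0$, in the isotopy class given by the parameterization of $\Lambda$, which near each chord endpoint is $x=R_1x'/3\delta$ for $|x'|\le9\delta$. The coordinate $x$ on each $H_e$ is fixed from the start so that orientations match. Change $\phi$ radially in $|x'|<6\delta$ to a map $\phi_\epsilon$ such that $x=x'/\sqrt\epsilon$ for $|x|\le R_1$ and $|d\phi_\epsilon|\le1/\sqrt\epsilon$.

Let $\U=\{|t|\le1\}$ be a standard neighborhood of $\Lambda$ for $\alpha'$. Near the chord endpoints we choose it with base coordinate $x'$, and with $\{t=0\}$ equal to $\{t'=0\}$ or $\{t'=T+\frac\theta2|x'|^2\}$. Write the Liouville form of the symplectization as $\lambda=\sigma\alpha'$, $\sigma>0$. Over $\U$, using $\phi_\epsilon$, we get coordinates with $(x,p)\in T^*\pa L_0$, $\sigma=1+\epsilon h$ and
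\begin{equation}\label{e:flat}
\lambda=dt+\epsilon(h\,dt+p\cdot dx).
\end{equation}

These coordinates extend along the chords. Let $\upsilon(t)$ be nondecreasing, equal to $0$ for $t\le2$ and to $1$ for $t\ge T-2$. Over $B_c(1)$ define \emph{flat coordinates} by
\[
t'=t+\tfrac\theta2\upsilon|x'|^2,\quad x'=\sqrt\epsilon\,x,\quad 1+\epsilon h=\sigma(1+\tfrac\theta2\upsilon'|x'|^2),\quad \sqrt\epsilon\,p=\sigma(p'+\upsilon\theta x').
\]
Then \eqref{e:flat} holds, and the cylinder over $\Lambda$ is $\{t\in\{0,T\},\ p=0\}$. For $|x|\le R_1$ they agree with the coordinates over $\U$, with $t-T$ in place of $t$ near $c^+$. Through Section \ref{s:plane}, flat coordinates map the region $|y|\le2$ into the cotangent bundle of the slab. In particular $\rho^2=y^2+|p|^2$ is defined there.

Over all of $\Lambda$, the equations $h=a(r)$, $y=a'(r)t$ and $\bp=-y\,dr+p\,dx$ identify a region of the symplectization with a neighborhood of the zero section over the part $r_2\le r\le r_3-2$ of the collar. There
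\[
\lambda=\epsilon\bigl(\lambda_Q-d\langle\bp,V\rangle\bigr),\qquad V=\frac{1+\epsilon a}{\epsilon a'}\,\pa_r.
\]
We attach the rest of $T^*L_0$ by this identification and use the same formula for $\lambda$. To extend $V$, note that its coefficient is decreasing. Let it decrease to $0$ at $r=r_3$, and add a very small multiple of $-\nabla\dist(o,\cdot)^2$, cut off in the collar. Then $V$ vanishes only at the points $o$, which are sinks. By convexity of the collar, $\langle\nabla_\bp V,\bp\rangle<\rho^2$. This is a standard Weinstein handle. Its core $L$ is the zero section continued by the cylinder over $\Lambda$, its co-core $C$ consists of the fibers $T_o^*L_0$, and $\lambda$ vanishes on both.

\subsection{The positive boundary}
In flat coordinates the hypersurface $\sigma=1+\epsilon M$ is the graph of
\[
\Phi_0=M+(1+\epsilon M)\tfrac\theta2\upsilon'|x|^2.
\]
We lower it along the chords. Let $\Theta$ be a product of cut-off functions of $t$, $|x|$ and $\epsilon^{1/4}|p|$, nonincreasing in the last two. We require $\Theta=1$ where $0\le t\le T$, $|x|\le R_0$ and $|p|\le\epsilon^{-1/4}$, and that $\Theta$ is supported in the \emph{dent}
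\[
-\tfrac18\le t\le T+\tfrac18,\qquad|x|\le R_0+1,\qquad|p|\le2\epsilon^{-1/4}.
\]
Put $\Phi=(1-\Theta)\Phi_0+\Theta m_0$ over the boxes $B(1)$, and $\Phi=M$ elsewhere.

Let $\mm(a_1,a_2)\le\min(a_1,a_2)$ be a smoothed minimum, equal to the minimum when $|a_1-a_2|\ge m_0$, with partial derivatives $\mm_1,\mm_2\ge0$ and $\mm_1+\mm_2=1$. Define
\[
G=\mm(h-\Phi,\ \rho^2-1),\qquad W^\circ=\{G\le0\},\qquad Y_\Lambda=\{G=0\}.
\]
Where only one argument is defined, $G$ means that argument. By the choice of $M$ and $r_3$ this gives a smooth hypersurface. Outside the dent, $\mm_2>0$ on $Y_\Lambda$ only where $|r|>r_2$. Note that $W^\circ$ contains the \emph{tube} $\{\rho\le1\}$.

The Liouville field is transverse to $Y_\Lambda$. Indeed, in the symplectization it is $(\epsilon^{-1}+h)\pa_h+p\,\pa_p$. It increases $h-\Phi$, and it increases $\rho$ by \eqref{e:plane} and convexity of the collar. In the handle it differentiates $\rho^2/2$ to $\rho^2-\langle\nabla_\bp V,\bp\rangle>0$. We let $\alpha_\Lambda=\lambda|_{Y_\Lambda}$, and obtain $W$ from $W^\circ$ by adding the positive end.

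\section{Reeb chords and Reeb orbits}\label{S:Reeb}
In this section we prove Theorem \ref{t:Reeb}. Take $\U$ so thin that every Reeb segment of $\alpha'$ from $\U$ to $\U$ of action at most $\act$ runs through some $B_c(1)$, from $t=1$ to $t=T-1$. In $P\times\R$ this is possible with $\act=\infty$, since return times are bounded. Let $\U_\Lambda$ be the part of $Y_\Lambda$ that replaces $\U$.

\begin{lma}\label{l:lift}
The unit tangent lift $\overline w$ of $g_w$ lies in an open subset of $Y_\Lambda$ which agrees with the unit cotangent bundle of $Q$. It is a Reeb chord or orbit, and
\begin{equation}\label{e:action}
\act(\overline w)=\act(w)+\epsilon\,\ell(w).
\end{equation}
\end{lma}

\begin{proof}
In a slab, \eqref{e:core} gives $y\ge y_0$ and $|x|<R_0$. Thus $0\le t\le T$, $\Phi=m_0$ and $h>2m_0$, so $G=\rho^2-1$ nearby. The form $\lambda-\epsilon\lambda_Q$ equals $-\epsilon\,d\langle\bp,V\rangle$ in the handle. It equals $d(t+\epsilon S)$ along the chords, where $S=\frac12ry$ for $|r|\le r_1$. So it is closed, and its primitive vanishes on $L\cup C$ apart from a jump of $T_c$ across the face of $c$. This gives \eqref{e:action}.
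\end{proof}

\begin{lma}\label{l:noothers}
Let $\gamma$ be a chord of $\Gamma$ or an orbit that meets $\U_\Lambda$. If each arc of $\gamma$ outside $\U_\Lambda$ has action less than $\act$, then $\gamma=\overline w$ for some word $w$.
\end{lma}

\begin{proof}
Up to parameterization the Reeb flow is
\[
\dot t=G_h,\qquad\dot h=-G_t,\qquad\dot x=G_p,\qquad\dot p=-G_x,
\]
and it is the geodesic flow where $\mm_1=0$. In the coordinates over $\U$ we have $\dot t\ge0$, and $\dot t>0$ unless $\mm_1=0$ and $t=0$. A trajectory can move deeper into the handle only while $t<0$. Hence a trajectory through a point with $\mm_1>0$ cannot close up, or join two points of $\Gamma$, inside $\U_\Lambda$. Neither can a geodesic of $H$. So $\gamma$ alternates between passages through $\U_\Lambda$ and excursions outside it. Each excursion runs through a box, because it either meets the dent or is a Reeb segment of $\alpha'$.

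We first bound $x$ on the excursions. Chord endpoints are distinct, so each passage meets the set $\{\mm_2>0\}$, where $|p|\le2$. Outside this set, $p$ changes during a passage only in the dent, where $|\dot p|\lesssim\dot t$. So $|p|\lesssim1$ at both ends of each excursion. Since $|d\phi_\epsilon|\le1/\sqrt\epsilon$, we get $|p'|\lesssim\sqrt\epsilon$ at its start and $|p'+\theta x'|\lesssim\sqrt\epsilon$ at its end. If the excursion misses the dent, then $x'$ and $p'$ are constant along it and $|x|\lesssim1/\theta$. If it meets the dent, then $|x|\le R_0+1$ along it. Choose $R_1$ so large that some ball around $o$ contains these positions and the dents, but meets the collar only over the parts $|x|\le R_1$ of the faces.

The passages stay in this ball. Indeed, outside the dent their equations in $T^*L_0$ are
\[
\dot q=2\mm_2\bp,\qquad\nabla\bp=-\mm_1a'\nabla r,
\]
and $-\nabla r$ is the outward normal of a convex set containing $o$. Thus $\langle\bp,\nabla\dist(o,\cdot)^2\rangle$ is nondecreasing, and $\dist(o,\cdot)$ is maximal at an end of each arc outside the dent.

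It follows that $\gamma$ consists of junctions joined by arcs in flat coordinates. On these arcs $|p|$ is bounded independently of $\epsilon$, so
\[
\dot x=2\mm_2p,\qquad\dot p=\mm_1\Phi_x,
\]
and $\Phi_x$ is a nonnegative multiple of $x$. By Lemma \ref{l:outward}, $|x|<R_0$ on each arc, and each arc starts with $y\ge y_0$. As in Lemma \ref{l:lift}, it then follows the geodesic flow of $Q$. So $\gamma$ is the lift of a geodesic that crosses all its slabs from $c^-$ to $c^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Reeb} and Corollary \ref{c:PxR}]
The theorem follows from Lemmas \ref{l:lift} and \ref{l:noothers} and the properties of $g_w$. In $P\times\R$ the Reeb field of $\alpha'$ has positive $\R$-component, so every orbit meets $\U_\Lambda$.
\end{proof}

\section{An almost complex structure and basic holomorphic disks}\label{S:acs}
In this section we extend $J$ over $W$ so that the radial curves over the $g_w$ become holomorphic disks. We also construct $1$-forms that compare area with the length $\LL$.

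\subsection{The negative end}\label{s:neg}
Choose $h_0\colon(-\infty,5]\times Y\to(0,M-1)$ with $\pa_sh_0>0$ and the following properties. It equals $h_c(\zeta)$ on $[-6,5]\times B_c(5)$. It is less than $m_0$ over the part $|t|\le\frac18$ of $\U$. For $s\le-7$ it depends only on $s$, and it tends to $0$ at $-\infty$.

Embed $(-\infty,5]\times Y$ in $W^\circ$ so that $\lambda=(1+\epsilon h_0)\lambda^0$ for $s\ge-7$. For $s\le-7$, let $\lambda$ be $\alpha$ times an increasing function of $s$ that is proportional to $e^s$ near $-\infty$. Then $d\lambda$ tames $J$. In the boxes we use the holomorphic coordinates
\begin{equation}\label{e:Z}
\tau=\tau_0e^{\pi\zeta/T},\qquad Z=\epsilon^{-1/2}e^{-\theta'\zeta/T}z,
\end{equation}
in which $L$ is given by $\tau$ and $Z$ being real.

Consider the compact set where $0\le s\le5$, $|Z|\le8R$ and $-1\le\hat t\le T+1$. On it, $(h_c(\zeta),\im\zeta,Z)$ and the flat coordinates $(h,t,x-ip)$ differ by $O(\theta+\epsilon)$ with all derivatives. We change the embedding by a small diffeomorphism, preserving $L$ and supported in $s\ge4$, so that they agree where
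\begin{equation}\label{e:region}
|Z|\le7R,\qquad-\tfrac34\le t\le T+\tfrac34,
\end{equation}
and $s\ge\frac92$. For small $\theta$, the structure $J$ is still tame.

Making the same change already for $s\ge1$, with support in $s\ge0$, gives a second form $\lambda^\sharp$. We let $\lambda^\sharp=\lambda$ above $s=\frac92$, and $\lambda^\sharp=(1+\epsilon h_0)\lambda^0$ on all of $\{s\le0\}$. The form $d\lambda^\sharp$ tames $J$, and
\begin{align}
d\lambda^\sharp&=\epsilon\bigl(\omega_Q+\psi_0'(t)^2\,d\re\zeta\wedge d\im\zeta\bigr)&&\text{on \eqref{e:region}, for }s\ge1,\label{e:sharpflat}\\
d\lambda^\sharp[X]&\gtrsim d\alpha[X]+k'f|X|^2&&\text{for $s\le0$, and outside $B(2)$ for $s\le5$}.\label{e:sharpbound}
\end{align}
Here and below, the inequality $s\ge s_0$ also includes the part of $W$ above $s=5$.

\subsection{The compact part}\label{s:compact}
Let $J=J_Q$ near the tube over $N_4$, and near the tube over the part $r\ge r_2$ of $L_0$. This agrees with Section \ref{s:neg} on the overlap.

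Let $\chi_L$ be a cut-off function equal to $1$ near $L$. Over $r\ge r_2$ it is a function of $\rho$, supported in $\rho\le\frac12$. Further down over the annuli it turns into a function of $t$ and $|p|$. Define
\[
\beta_F=\epsilon\,\chi_L\psi^2\,dF.
\]
Below $r=r_2$ this form is supported over the annuli. In particular it vanishes on $\{s\le5\}\cap B(5)$. Over the annuli, for $s\ge2$, we require
\begin{equation}\label{e:annulus}
|d\beta_F[X]|\le\tfrac12\,d\lambda[X].
\end{equation}

For large $R$, this holds for $J_Q$ and for the standard structure in $(h+it,x-ip)$, because $|dF|\lesssim1/R$. It also holds for the cylindrical structure on $2\le s\le5$. There $x$ is a constant multiple of $x'$, so $\epsilon|dx(X)||dp(X)|\lesssim d\alpha[X]+o(1)|X|^2$ with a universal constant in front of $d\alpha$. The other terms are $o(1)|X|^2$ as $\epsilon\to0$, and \eqref{e:sharpbound} applies. We interpolate between these structures as in Section \ref{s:cot}, which preserves \eqref{e:annulus}. We then extend $J$ to any tame structure near $W^\circ$.

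\subsection{The positive end}
\begin{lma}\label{l:top}
There is a hypersurface $Y_0\subset W^\circ$, close to $Y_\Lambda$ and disjoint from $\{\rho<1\}$, such that $J$ extends from the region below $Y_0$ to a tame structure on $W$ which is cylindrical for $\alpha_\Lambda$ near $+\infty$. Moreover, there is a piecewise smooth map $\Pi\colon W\to W^\circ$ with the following properties.
\begin{enumerate}
\item It is the identity below $Y_0$, is the Liouville projection to $Y_\Lambda$ near $+\infty$, and preserves $C$. Also $\Pi^*d\lambda\ge0$.
\item Near the $\overline w$ we have $Y_0=Y_\Lambda$. Above this part of $Y_0$, the kernel of $\Pi^*d\lambda$ is a holomorphic foliation that continues the radial curves, and the quotient by the kernel is tamed.
\end{enumerate}
\end{lma}

\begin{proof}
Let $A=Y_\Lambda\cap\{\rho=1\}$. Choose an outward transverse vector field along $Y_\Lambda$ that equals $\rho\,\pa_\rho$ near $A$. Let $g\ge0$ be a function on $Y_\Lambda$ that equals $\log\rho$ near $A$ and is bounded below by a positive number elsewhere. Then $|dg|^2\lesssim g$. In this proof constants may depend on $\epsilon$.

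Let $\kappa$ be concave, with $\kappa(x)=x$ for $x\le\frac12$ and $\kappa(x)=1$ for $x\ge2$. Take $0<\delta_1\ll\delta_2\ll1$ and put $g_1=\delta_1\kappa(g/\delta_1)$. Flow $Y_\Lambda$ backwards for time $g_1$ to obtain $Y_0$. It is the unit cotangent bundle where $g\le\delta_1/2$.

Give the region above $Y_0$ product coordinates with height $\varsigma\ge0$. For $\varsigma\le\delta_2$ use the flow of the transverse field. For $\varsigma\ge2\delta_2$ use the Liouville flow from $Y_\Lambda$, suitably reparameterized. Interpolate so that $C$ remains a product and $\pa_\varsigma$ is bounded and uniformly transverse. Let $\Pi$ map the level $\varsigma$ to the graph of $\kappa(\varsigma/\delta_1)g_1$. Then
\[
\Pi^*d\lambda=\omega_\varsigma+\kappa'(\varsigma/\delta_1)\,\frac{g_1}{\delta_1}\,d\varsigma\wedge\eta_\varsigma,
\]
where $\omega_\varsigma$ is a form on the levels, close to $d\alpha_\Lambda$, and $\eta_\varsigma$ is the contraction of $d\lambda$ with the transverse field. For $\varsigma\ge2\delta_1$ the second term vanishes. There we let $\eta_\varsigma$ turn into $\iota_{\pa_\varsigma}d\lambda$.

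Let $J_1$ map $\pa_\varsigma$ to the positive ray of $\ker\omega_\varsigma$. Let it preserve $\ker\eta_\varsigma$ in the levels and be tamed there by $\omega_\varsigma$. Then $\Pi^*d\lambda\ge0$ for $J_1$. We may take $J_1$ cylindrical for large $\varsigma$. For small $\delta_2$ it is tamed by $d\lambda$.

It remains to check that $\Pi^*d\lambda\ge0$ for the original $J$ when $\varsigma$ is very small. Then we can interpolate between $J$ and $J_1$ as in Section \ref{s:cot}. Where $g\ge2\delta_1$, the map $\Pi$ is the identity. Where $\delta_1/2\le g\le2\delta_1$, we have $g_1/\delta_1\ge\frac12$ and $Y_0$ is $C^1$-close to the unit cotangent bundle, so \eqref{e:cot} gives strict positivity. Where $g\le\delta_1/2$,
\[
\Pi^*d\lambda=\epsilon\,e^{\varsigma g/\delta_1}\Bigl(d\alpha_Q+\frac g{\delta_1}\,d\varsigma\wedge\alpha_Q+\frac\varsigma{\delta_1}\,dg\wedge\alpha_Q\Bigr).
\]
The last term vanishes on the radial curves. Since $|dg|^2\lesssim g$, the first two terms absorb it when $\varsigma^2\ll\delta_1$. Finally, $g=0$ near the $\overline w$, and there both $J$ and $J_1$ preserve the planes spanned by $\pa_\varsigma$ and the Reeb field. This gives (2).
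\end{proof}

\subsection{The basic disks}
Consider the part $0\le\rho\le1$ of the radial curve over $g_w$. Over a slab it has $y\ge0$ and is a graph $Z=\xi+\eta\tau$ with $\xi,\eta$ real. By \eqref{e:Z}, in the negative end this graph is
\[
z=\sqrt\epsilon\,e^{\theta'\zeta/T}(\xi+\eta\tau),\qquad0\le\im\zeta\le T.
\]
So the boundary point $\tau=0$ becomes a negative puncture at $c$. Continuing by the cylinder over $\overline w$ in the positive end, we obtain a disk
\[
u_w\in\M(\overline w,w).
\]
It is immersed. Its interior covers, without branching, an embedded curve $\Sigma_w$ that is disjoint from $L\cup C$. The degree is $1$ unless $w$ is a power of a cyclic word. In that case the deck transformations permute the possible asymptotic markers, so $u_w$ still defines a single point of $\M(\overline w,w)$.

\subsection{Forms that measure length}
For small $\varrho>0$ let
\[
\vartheta=\bigl(\min(\rho/\varrho,1)-\rho\bigr)\alpha_Q\ \text{ on the tube},\qquad\vartheta=0\ \text{ elsewhere}.
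\]
This Lipschitz form vanishes on $L\cup C$ and has norm at most $1$. Let $e_\varrho$ be $\varrho^{-1}-1$ times the indicator function of $\{\rho<\varrho\}$.

Consider a holomorphic curve $u$ with boundary path $q$ on $L$. Near a boundary point with $\dot q\ne0$, the function $\rho\circ u$ is to first order $|\dot q|$ times the distance to the boundary. So Fatou's lemma gives
\begin{equation}\label{e:Fatou}
\liminf_{\varrho\to0}\int\chi e_\varrho\,u^*\omega_Q\ge\int_q\chi|\dot q|,
\end{equation}
even if we integrate only over a neighborhood of the boundary.

By \eqref{e:cot}, on the tube and for large $R$,
\begin{align}
d(\lambda_Q+\chi\vartheta)[X]&\ge\psi^2|X|^2+\chi|X^\perp|^2+\chi e_\varrho|X|^2-O(R^{-1})\psi|X^\perp||X|\notag\\
&\ge\tfrac14\bigl(\psi^2|X|^2+|X^\perp|^2\bigr)+\chi e_\varrho|X|^2.\label{e:tube}
\end{align}
Put $\chi_0=1-\psi_0(t)^2$, extended by $1$ over the handle. On $\{s\ge1\}$ define
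\[
\beta=\Pi^*\lambda^\sharp+\epsilon\,\chi_0\chi\,\vartheta.
\]
Let $\chi_1=1-\psi_1(\re\zeta)^2$ be a cut-off function that is $0$ for $\re\zeta\le\frac54$ and $1$ for $\re\zeta\ge\frac74$.

\begin{lma}\label{l:calib}
We have $d\beta\ge\epsilon\chi_0\chi e_\varrho\,\omega_Q\ge0$. The same holds for $d(\beta+\beta_F)$ on $\{s\ge2\}$. On $\{1\le s\le4\}$,
\[
d\bigl(\lambda^\sharp+\chi_1(\beta-\lambda^\sharp)\bigr)\ge-\epsilon\,(\psi_1')^2\,d\re\zeta\wedge d\im\zeta\quad\text{in }B(1).
\]
\end{lma}

\begin{proof}
Outside the support of $\chi\vartheta$, use Lemma \ref{l:top}. On this support and for $i=0,1$ we have
\[
2\psi_i\,\bigl|(d\psi_i\wedge\chi\vartheta)[X]\bigr|\le\psi_i^2\,\omega_Q[X]+(\psi_i')^2(d\re\zeta\wedge d\im\zeta)[X].
\]
Write $\lambda_Q+\chi_0\chi\vartheta=\chi_0(\lambda_Q+\chi\vartheta)+\psi_0^2\lambda_Q$. Then \eqref{e:sharpflat}, \eqref{e:tube} and the case $i=0$ give the first claim. The case $i=1$ gives the last claim in the same way. Over $r\ge r_2$, \eqref{e:cot} gives
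\[
|d\beta_F[X]|\lesssim\epsilon R^{-1}\bigl(\psi^2|X|^2+\psi|X^\perp||X|\bigr),
\]
which \eqref{e:tube} absorbs. Over the annuli use \eqref{e:annulus}.
\end{proof}

The form $\beta$ does not extend over the whole negative end. It does extend along the chord strips.

\begin{lma}\label{l:aux}
On the part of $B_c(4)$ where $s\le2$ and $0\le\im\zeta\le T$ there is a $1$-form $\lambda'$ with the following properties. It vanishes on $L$, and equals $\lambda^\sharp$ for $s\ge1$. It satisfies $d\lambda'\ge0$, and $d\lambda'=\epsilon\,\omega_Q$ where $|Z|\le6R$. In the coordinates $(\tau,Z)$, the form $\lambda'-d\im\zeta$ extends smoothly over $\tau=0$.
\end{lma}

\begin{proof}
For $-6\le s\le-4$,
\[
\lambda^\sharp=d\im\zeta+\tfrac14d^c\bigl(\epsilon|\tau|^2+|z|^2\bigr)+\tfrac\epsilon4h_c\,d^c|z|^2.
\]
Cut off the last term in $-6\le s\le-5$. For small $\epsilon$ this preserves positivity. Below this level keep the first two terms, but in $|z|^2=\epsilon e^{2\theta'\re\zeta/T}|Z|^2$ replace $\re\zeta$ by a convex function of $\re\zeta$ that is the identity on $[-7,\infty)$ and constant near $-\infty$. The function stays plurisubharmonic and becomes smooth at $\tau=0$.

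Where $|Z|\le7R$, the differential of the resulting form is $\epsilon(\omega_Q+O(\theta+\epsilon))$. The error vanishes for $s\ge1$ and on $L$. By Stokes' theorem its integral over the half-disk $Z=0$ is zero. It therefore has a primitive of the same size that vanishes for $s\ge1$ and on $L$. Cut this primitive off in $6R\le|Z|\le7R$ and subtract it.
\end{proof}

\section{Counting holomorphic disks}\label{S:count}
Fix a disk $u\colon D\to W$ in $\M(\overline w,v)$, and write $s$ also for $s\circ u$. We separate the parts of $D$ in the negative end that follow a chord from those that do not. The second kind turns out to carry area in proportion to its size. This leads to the inequality $\act(\overline w)\ge\act(\overline v)$, and the case of equality gives uniqueness.

We use the monotonicity lemma \cite{S} for the fixed cylindrical $J$: a curve with boundary on $\R\times\Lambda$ that passes through the center of a ball of fixed radius, and is proper in the ball, has area bounded below by a positive constant.

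\subsection{Good and bad components}
\begin{lma}\label{l:level}
Let $s_1\le4$ be a regular value of $s$ and $s|_{\pa D}$, and let $\Delta$ be a component of $\{s\le s_1\}$. Then $\gamma_\Delta=\Delta\cap\{s=s_1\}$ is a single arc or circle. For $s_0<s_1$, every component of $\Delta\cap\{s\ge s_0\}$ meets $\gamma_\Delta$.
\end{lma}

\begin{proof}
On a level $s=s_0\le4$, the form $\lambda$ is a positive multiple of $\alpha$. It is therefore positive on the level curves, oriented as the boundary of $\{s\le s_0\}$. By Stokes' theorem, a component of $\{s\ge s_0\}$ without the positive puncture would have negative area. So $\{s\ge s_0\}$ is connected. Both claims follow, since each level curve separates the disk $D$.
\end{proof}

Let $\nu$ be the measure on $D$ given by $u^*d\alpha$ on $\{s\le0\}$, plus the area of the part of $\{-3\le s\le4\}$ that maps outside $B(2)$. For a curve $\gamma\subset D$ let $|\gamma|$ be the length of the part of its image outside $B(2)$. By the coarea formula we can fix a regular value $s_1\in[3,4]$ with
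\begin{equation}\label{e:coarea}
\textstyle\sum_\Delta|\gamma_\Delta|\lesssim\nu(\{3\le s\le4\}).
\end{equation}
A component $\Delta$ of $\{s\le s_1\}$ is \emph{good} if $u$ maps $\Delta\cap\{s\le2\}$ into $B(4)$, and \emph{bad} otherwise.

\begin{lma}\label{l:isolate}
If $\Delta$ is bad and $u(\gamma_\Delta)\subset B(3)$, then $\nu(\Delta)\gtrsim1$.
\end{lma}

\begin{proof}
Suppose that $\nu(\Delta)$ is small. By monotonicity, $u(\Delta)$ does not meet $\pa B(4)$ at any level $s\ge-2$. By Lemma \ref{l:level}, there is then a highest level $s_*<-2$ at which it meets $\pa B(4)$, and above this level it lies in one box.

Between the levels $s_*+\frac14$ and $2$ of $\re\zeta$, the map $\zeta\circ u$ is proper, with boundary on the lines $\im\zeta=0,T$. Its degree is zero outside the strip between these lines. Over the strip it is one, because $\gamma_\Delta$ is connected. So this part of $\Delta$ is the graph of a holomorphic function $z(\zeta)$ with boundary values in two transverse subspaces. Its Dirichlet energy for $s\le0$ is $O(\nu(\Delta))$. Hence $|z|<\delta$, and so $f=0$, along the level $s=s_*+1$.

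Let $k_*$ be the translate of $k$ with support $s\ge s_*-1$. By Stokes' theorem, $d(k_*f\alpha)$ has integral zero over $\Delta\cap\{s\le s_*+1\}$. By \eqref{e:margin}, the area of $\Delta$ outside $B(2)$ with $|s-s_*|\le\frac12$ is then $O(\nu(\Delta))$. This contradicts monotonicity at the point on $\pa B(4)$.
\end{proof}

Let $\mathcal A(\Delta)$ be the integral of $d\re\zeta\wedge d\im\zeta$ over the part of $\Delta$ that maps to $[-2,2]\times B(2)$. Let $m(\Delta)$ be the number of punctures in $\Delta$.

\begin{lma}\label{l:cost}
For every bad component, $1+m(\Delta)+\mathcal A(\Delta)\lesssim|\gamma_\Delta|+\nu(\Delta)$.
\end{lma}

\begin{proof}
Let $\chi_B$ equal $1$ on $B(2)$ and be supported in $B(3)$. Put
\[
\hat s=s-\tfrac14\chi_B|z|^2,\qquad\hat\alpha=\alpha-\tfrac14\chi_B\,d^c|z|^2.
\]
Then $\hat\alpha$ vanishes on $\R\times\Lambda$, and on $B(2)$ we have $\hat s=\re\zeta$ and $\hat\alpha=d\im\zeta$. We claim that
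\begin{equation}\label{e:arc}
1+\Bigl|\int_{\gamma_\Delta}\hat\alpha\Bigr|\lesssim|\gamma_\Delta|+\nu(\Delta).
\end{equation}

On any subarc $\gamma$ of $\gamma_\Delta$ that stays in $B(3)$, the integral of $\hat\alpha$ is $O(1+|\gamma|)$. There are three cases.
\begin{itemize}
\item If $\gamma_\Delta$ stays in $B(3)$, the claim follows from Lemma \ref{l:isolate}.
\item If $\gamma_\Delta$ meets both $B(2)$ and the complement of $B(3)$, then each maximal subarc $\gamma$ in $B(3)$ that meets $B(2)$ has $|\gamma|\gtrsim1$. The claim follows by summing.
\item If $\gamma_\Delta$ misses $B(2)$, the integral is $O(|\gamma_\Delta|)$. Since $\Delta$ crosses the level $s=\frac52$, monotonicity and Stokes' theorem for $e^s\alpha$ give $|\gamma_\Delta|\gtrsim1$.
\end{itemize}

Let $k_1$ increase from $0$ at $-\frac52$ to $1$ at $\frac52$, with $k_1'>0$ in between. Since $d\hat\alpha=0$ on $B(2)$, Stokes' theorem for $k_1(\hat s)\hat\alpha$ gives
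\[
\mathcal A(\Delta)\lesssim\Bigl|\int_{\gamma_\Delta}\hat\alpha\Bigr|+\nu(\Delta).
\]
Finally, the integral of $\alpha$ over each level of $\Delta$ is at least the action of its punctures. Averaging over $-2\le s\le-1$ gives $m(\Delta)\lesssim\mathcal A(\Delta)+\nu(\Delta)$, because $ds\wedge\alpha\lesssim d\re\zeta\wedge d\im\zeta+d\alpha$ in the boxes.
\end{proof}

\subsection{The action inequality}
Let $E(u)\ge0$ be the integral of $u^*d\alpha_\Lambda$ over the cylindrical part of the positive end.

\begin{lma}\label{l:ineq}
For all sufficiently small $\epsilon$, independently of $v$, $w$ and $u$,
\[
\act(\overline w)\ge\act(\overline v)+E(u).
\]
\end{lma}

\begin{proof}
Let $D_b$ be the union of the bad components and put $\nu_0=\nu(D_b\cup\{3\le s\le4\})$. By \eqref{e:coarea} and Lemma \ref{l:cost},
\begin{equation}\label{e:total}
\sum_{\Delta\text{ bad}}\bigl(1+m(\Delta)+\mathcal A(\Delta)+|\gamma_\Delta|\bigr)\lesssim\nu_0.
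\end{equation}

On a good component, $\zeta\circ u$ is proper over $\re\zeta<\frac32$. So the part $s\le1$ maps to the strip $0\le\im\zeta\le T$. At each of its punctures $\tau$ is a local coordinate, and $Z$ is holomorphic, real on the boundary, and $o(|\tau|^{-\theta'/\pi})$. Hence $Z$ extends over the puncture.

Define a $1$-form $\beta_u$ on $D$ by pulling back the following forms:
\[
\begin{cases}
\beta+\beta_F&\text{on }(D\setminus D_b)\cap\{s\ge1\},\\
\lambda'+\epsilon\chi\vartheta&\text{on }(D\setminus D_b)\cap\{s\le1\},\\
\lambda^\sharp+\chi_1(\beta-\lambda^\sharp)&\text{on }D_b.
\end{cases}
\]
It is continuous, except for a jump by $\beta_F$ across the bad curves $\gamma_\Delta$. Its periods at the punctures are the actions of $\overline w$ and of the letters of $v$. Let $q$ be the boundary of $u$ on $L$, oriented along the word, and let $q'$ be its part outside $D_b$. On the boundary, $\beta_u$ equals $\epsilon\psi^2dF$ along $q'$ and vanishes elsewhere. Since $|\beta_F|\lesssim\epsilon$ at the level $s_1$, Stokes' theorem and \eqref{e:total} give
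\[
\act(\overline w)-\act(v)\ge\int_Dd\beta_u+\epsilon\int_{q'}\psi^2dF-O(\epsilon)\nu_0.
\]

We bound $d\beta_u$ from below. On $D\setminus D_b$, Lemmas \ref{l:calib} and \ref{l:aux} and \eqref{e:tube} give $d\beta_u\ge\epsilon\chi_0\chi e_\varrho\,u^*\omega_Q$. On $D_b$ the negative part of $d\beta_u$ has integral $O(\epsilon)\sum\mathcal A(\Delta)$, by Lemma \ref{l:calib}. On the set that carries $\nu_0$, which is disjoint from the support of these two terms, \eqref{e:sharpbound} and \eqref{e:annulus} give $d\beta_u\ge\hbar\,\nu$, with $\hbar>0$ independent of $\epsilon$. The positive end contributes $E(u)$. Letting $\varrho\to0$ and using \eqref{e:Fatou}, we get
\[
\act(\overline w)-\act(v)\ge\epsilon\,\LL(q')+E(u)+(\hbar-O(\epsilon))\nu_0.
\]
Here we regard paths in $L$ as paths in $L_0$. In the negative end the identification is given by $(\tau,Z)$ where $|Z|\le6R$, and by $x$ over the annuli. The integrand of $\LL$ vanishes on the rest of the collar, so the remaining choices do not matter.

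Each bad component meets $\pa D$ in at most one arc, or contains all of $\pa D$. Replace this piece of $q$ by a path with the same endpoints that crosses the same sequence of faces and has $\LL\lesssim1+m(\Delta)$. Lemma \ref{l:length} applies to the completed path. With \eqref{e:total} it gives $\LL(q')\ge\ell(v)-O(1)\nu_0$. For small $\epsilon$ the coefficient of $\nu_0$ remains positive, and \eqref{e:action} finishes the proof.
\end{proof}

\subsection{Uniqueness}
\begin{lma}\label{l:unique}
If $u\in\M(\overline w,v)$ and $\act(\overline v)\ge\act(\overline w)$, then $v=w$ and $u=u_w$.
\end{lma}

\begin{proof}
By Lemma \ref{l:ineq}, $E(u)=0$. So $u$ agrees with $u_w$ near the positive puncture. Let $D'$ be the set of interior points that have a neighborhood mapped into $\Sigma_w$. The curve $\Sigma_w$ is disjoint from $L\cup C$, so by unique continuation $u\colon D'\to\Sigma_w$ is proper. Its degree is that of $u_w$.

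Truncate $W$ high in the positive end. By Stokes' theorem for $\lambda$, the disks $u$ and $u_w$ have the same area in the truncation. Hence $D\setminus D'$ has measure zero.

Suppose that an interior point of $D$ is not in $D'$. It is a limit of points of $D'$, so it maps to the boundary of $\Sigma_w$. The radial curve continues holomorphically across this boundary, and by unique continuation $u$ covers an open piece of the continuation. Across $L$ the continuation lies over the reversed geodesic. Across $C$ it lies over the extension of $g_w$ beyond $o$. Neither is part of $\Sigma_w$: a geodesic cannot overlap its reverse, and no closed geodesic of a word passes through $o$. This contradicts the fact that $D\setminus D'$ has measure zero.

Thus the interior of $D$ covers $\Sigma_w$ properly, with only one point over the positive puncture. Such a cover of a disk by a disk is determined by its degree. So $u=u_w$, and $v=w$.
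\end{proof}

\subsection{Transversality}
\begin{lma}\label{l:trans}
The disk $u_w$ is transversely cut out and rigid.
\end{lma}

\begin{proof}
The disk is immersed, and it is unbranched at its corners and boundary punctures. So variations of the domain account for the tangential part of the linearized operator, and it suffices to show that the normal operator $D^N$ is bijective; compare \cite[Section 3]{W}.

Near a negative puncture $D^N$ is the $\bar\pa$-operator in $z$. The change of coordinates \eqref{e:Z} identifies decaying elements of the kernel, and of the cokernel, with those that extend smoothly over $\tau=0$. We may therefore fill in these punctures and work on the half-cylinder or half-strip over $g=g_w$.

Write a normal section as $(\xi,\eta)$, with horizontal and vertical parts perpendicular to $\dot g$. Let $\mathcal R\le0$ be the curvature term of the Jacobi equation $\xi''+\mathcal R\xi=0$, where the prime is $\nabla_l$. For $\rho\le1$,
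\[
D^N(\xi,\eta)=(\pa_\rho\xi+\eta'+\rho\mathcal R\xi,\ \pa_\rho\eta-\xi').
\]
The boundary conditions are $\eta=0$ on $L$ and $\xi=0$ on $C$.

Away from $L$, the foliation by radial curves and their continuations gives the normal bundle a flat connection $\nabla$. It preserves the transverse symplectic form $\Omega=d\alpha_Q$, and $D^N=\nabla^{0,1}$. Let $\mathbf v=(\xi,\eta)$ be in the kernel. The $1$-form $\frac12\Omega(\mathbf v,\nabla\mathbf v)$ has nonnegative differential, which vanishes only where $\nabla\mathbf v=0$. It vanishes along $C$ and decays at the positive puncture. With $\hat\eta=\eta/\rho$, its integral over a level of $\rho$ is
\[
\int\langle\hat\eta,\xi'\rangle-\tfrac12|\hat\eta|^2-\tfrac12\langle\mathcal R\xi,\xi\rangle\,dl.
\]
As $\rho\to0$ we have $\hat\eta\to\xi'$, so the limit is $\frac12\int|\xi'|^2-\langle\mathcal R\xi,\xi\rangle\,dl\ge0$. By Stokes' theorem the limit is also nonpositive. Hence $\nabla\mathbf v=0$, and $\mathbf v=0$ because it decays.

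It remains to show that the index is zero. Since $\overline w$ is nondegenerate, we may deform the complex structures and the lower order terms to obtain the translation invariant operator
\[
D_0(\xi,\eta)=(\pa_s\xi+\eta'+\mathcal R\xi,\ \pa_s\eta+\eta-\xi'),\qquad s\ge0,
\]
with the same boundary conditions. For an element of its kernel,
\[
\tfrac12\tfrac d{ds}\bigl(\|\xi\|^2-\|\eta\|^2\bigr)=\|\eta\|^2-\langle\mathcal R\xi,\xi\rangle\ge0.
\]
The difference of norms is nonnegative at $s=0$ and tends to zero, so it vanishes identically. Thus $\eta=0$ and $\xi=0$.

An element $(\xi,\eta)$ of the cokernel satisfies $\pa_s\xi=\eta'+\mathcal R\xi$ and $\pa_s\eta=\eta-\xi'$, with $\xi=0$ on the whole boundary. The same argument applies to $\|\eta\|^2-\|\xi\|^2$. So $D_0$ is bijective, and $D^N$ is injective of index zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:disks}]
The disk $u_w$ lies in $\M(\overline w,w)$. Lemma \ref{l:unique} shows that it is the only element, and also gives (2). Lemma \ref{l:trans} gives transversality.
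\end{proof}

\end{document}
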